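# Optimal bounds for indiscernibles in strongly dependent theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that if $T$ is strongly dependent and $|A|+|T|\le\mu$, then any $\beth_{|T|^+}(\mu)$ finite tuples include an indiscernible sequence over $A$ of length $\mu^+$. We find the best possible bound in terms of an ordinal rank extending dp-rank. It is $\beth_n(\mu+2^{|T|})^+$ for dp-rank $n$, and $\beth_{\alpha+1}(\mu+2^{|T|})^+$ for infinite rank $\alpha$. We also prove a sharp version under a weaker hypothesis, which holds in all stable and all strongly dependent theories. Finally, we compute the exact thresholds for real closed and $p$-adic fields.

## Annotated content

**§0 Introduction**

**§1 Ranks.** [We attach ordinal ranks to ict-patterns and ird-patterns.]

**§2 Lowering the rank of an ideal.** [In the main step, 2.4, one exponential gives either a large global type or an ideal of smaller rank.]

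**§3 Existence of indiscernibles.** [We prove the upper bounds.]

**§4 The bounds are attained.** [We build examples of every rank.]

**§5 Fields.** [We compute thresholds for dp-minimal, o-minimal and $p$-adic fields.]

**§6 Concluding remarks**

## §0 Introduction

Write $\lambda\to(\kappa)_{T,m}$ when every sequence of $m$-tuples of length $\lambda$ in a model of $T$ has an indiscernible subsequence of length $\kappa$. For stable $T$ we have $(\mu^{|T|})^+\to(\mu^+)_{T,m}$ by [Sh90]. The main theorem of [Sh14] gives $\beth_{|T|^+}(\mu)\to(\mu^+)_{T,m}$ for strongly dependent $T$ and $\mu\ge|T|$, also over $\mu$ parameters. More precisely, [Sh14, 4.1] gives $\beth_{2(\zeta+1)}(\mu)^+$, where $\zeta$ comes from a rank on triples $(p,M,A)$. A remark there states without proof that iterating $\lambda\mapsto(2^\lambda)^+$ along that rank is enough. Shelah asks for a smaller bound, ideally $(2^\mu)^+$, and for a weaker hypothesis.

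Kaplan and Shelah [KS14a, KS14b] showed that dependence alone is not enough, and that the theorem fails for $\omega$-tuples even in real closed fields. Their finite towers of trees are strongly dependent and implicitly rule out a single $\beth_n$ for all such theories. As reported in [KS14b], Kudaibergenov [Ku11] constructed for each $\alpha$ a dependent theory in which $\beth_\alpha$ is too small; whether these are strongly dependent is left unchecked there. Positive results under other hypotheses are known for low or medium directionality [Sh12] and for bounded $k$-splitting [Wa26].

We determine how many exponentials are needed. In 1.1 we define two ranks, $\mathrm{rk}_{\rm ird}\le\mathrm{rk}_{\rm ict}$. Their finite values are the op-dimension and the dp-rank respectively. Strong dependence means $\mathrm{rk}_{\rm ict}<\infty$, and stability means $\mathrm{rk}_{\rm ird}=0$. Put
$$\beth^*_\alpha(\nu)=\beth_\alpha(\nu)\ \text{ for }\alpha<\omega,\qquad \beth^*_\alpha(\nu)=\beth_{\alpha+1}(\nu)\ \text{ for }\alpha\ge\omega .$$

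**0.1 Theorem.** *Let $T$ be dependent, $\pi(\bar x)$ a partial type in finitely many variables, $\mu$ infinite and $|A|\le\mu$. Assume one of the following:*

- *(a) $\alpha=\mathrm{rk}_{\rm ict}(\pi)<\infty$ and $\nu=\mu+2^{|T|}$;*
- *(b) $\alpha=\mathrm{rk}_{\rm ird}(\pi)<\infty$ and $\nu=\mu^{|T|}$.*

*Then every sequence of realizations of $\pi$ of length $\beth^*_\alpha(\nu)^+$ has a subsequence of length $\nu^+$ which is indiscernible over $A$.*

For example, if $T$ is dp-minimal and $\mu\ge2^{|T|}$, then $(2^\mu)^+\to(\mu^+)_{T,1}$. Case (b) contains the stable bound. It also extends Shelah's theorem to all theories with no infinite ird-pattern. Neither bound can be lowered at any rank.

**0.2 Theorem.** *Let $\tau$ be an infinite cardinal and $0<\alpha<\tau^+$. There are complete theories $T,T'$ of cardinality $\tau$ with $\mathrm{rk}^1_{\rm ict}(T)=\mathrm{rk}^1_{\rm ird}(T')=\alpha$ such that, for every infinite $\mu$,*
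$$\beth^*_\alpha(\mu+2^\tau)\not\to(\mu^+)_{T,1},\qquad \beth^*_\alpha(\mu^\tau)\not\to(\mu^+)_{T',1}.$$
*Moreover $\beth^*_\alpha(2^\tau)\not\to(\omega)_{T,1}$.*

In particular, for $\mu\ge\tau$, the cardinal $\beth_{\tau^+}(\mu)$ is the least one that serves all strongly dependent theories of cardinality $\tau$ at once. For the classical examples we get exact answers.

**0.3 Theorem.** *Let $1\le m<\omega$ and let $\mu$ be infinite.*

1) *If $T$ is a dp-minimal expansion of an infinite field, is not strongly minimal, and $\mu\ge2^{|T|}$, then $\lambda\to(\mu^+)_{T,m}$ iff $\lambda>\beth_m(\mu)$.*

2) *If $T$ is an o-minimal expansion of a real closed field, the same holds for all $\mu\ge|T|$.*

3) *If $T=\mathrm{Th}(\mathbb Q_p)$, then $\lambda\to(\mu^+)_{T,m}$ iff $\lambda>\beth_m(\mu+2^{\aleph_0})$.*

The plan of paying an exponential to lower a rank is Shelah's. We rank ideals on the index set instead, and use no result of [Sh14, §§3–4]. The main step combines the elementary submodel proof of the Erdős–Rado theorem with a construction in the spirit of Arhangel'skiĭ's free sequences. Claim 3.1 follows the usual argument for measurable cardinals. The examples in §4 refine the towers of [KS14a], which rest on the stepping-up idea of [EHR65]. Stepping up in a field, as in §5, has precedents in [KS14a] and, for finite Ramsey numbers, in [CFPSS, EMRS].

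**0.4 Notation.** $T$ is complete, $|T|\ge\aleph_0$, and $\mathfrak C$ is a monster model. A global type is a complete type over $\mathfrak C$. The formula $\varphi^{{\rm if}(P)}$ is $\varphi$ if $P$ holds and $\neg\varphi$ otherwise. All ideals are proper, and "$\theta^+$-complete" means closed under unions of $\theta$ sets.

## §1 Ranks

**1.1 Definition.** Let $\iota\in\{{\rm ict},{\rm ird}\}$. Let $R_{\rm ict}(j,l)$ mean $j=l$, and let $R_{\rm ird}(j,l)$ mean $j<l$.

1) Let $\bar\varphi=\langle\varphi_i(\bar x,\bar y_i):i<k\rangle$ be formulas without parameters. The *$\iota$-cells* of an array $\langle\bar b_{i,j}:i<k,\,j<n\rangle$ of width $n$ are the formulas
$$\bigwedge_{i<k,\ j<n}\varphi_i(\bar x,\bar b_{i,j})^{{\rm if}(R_\iota(j,\eta(i)))}\qquad(\eta\in{}^kn).$$

2) $\mathcal T_\iota(\pi)$ is the tree of all $\bar\varphi$ which have, for every $n\ge1$, an array of width $n$ each of whose $\iota$-cells is consistent with $\pi$.

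3) In a well-founded tree, the rank of a node is the least ordinal above the ranks of its successors. The rank of the tree is that of the root. Ill-founded trees have rank $\infty$. Let $\mathrm{rk}_\iota(\pi)$ be the rank of $\mathcal T_\iota(\pi)$. When $\pi$ is $\bar x=\bar x$ and $\bar x$ has length $m$, we write $\mathcal T^m_\iota(T)$ and $\mathrm{rk}^m_\iota(T)$.

4) For $\varphi=\varphi(\bar x,\bar y)$, let $\varphi^\partial=\varphi(\bar x,\bar y)\wedge\neg\varphi(\bar x,\bar y')$.

Finite values of $\mathrm{rk}_{\rm ict}$ are dp-ranks by the usual definition through patterns. For $\mathrm{rk}_{\rm ird}$ and op-dimension see [GH15].

**1.2 Observation.**

1) $T$ is strongly dependent iff $\mathrm{rk}^m_{\rm ict}(T)<\infty$ for all $m$. Each rank is either $\infty$ or below $|T|^+$.

2) $\mathrm{rk}_{\rm ird}(\pi)\le\mathrm{rk}_{\rm ict}(\pi)$, and $T$ is stable iff $\mathrm{rk}^m_{\rm ird}(T)=0$ for all $m$.

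3) If $\mathrm{rk}^m_{\rm ird}(T)<\infty$ for some $m\ge1$, then $T$ is dependent.

4) $\bar\varphi\in\mathcal T^m_\iota(T)$ iff there are mutually indiscernible sequences $\langle\bar b_{i,t}:t\in\mathbb Z\rangle$, $i<k$, and a tuple $\bar a$ such that $\varphi_i(\bar a,\bar b_{i,t})$ holds iff $R_\iota(t,0)$. The mutual indiscernibility can be demanded in an elementary extension of any given expansion of a model of $T$.

*Proof.* 1) By compactness, an infinite branch is the same as a pattern of infinite depth. The tree has at most $|T|$ nodes.

2) In the $l$-th ird-cell of a row $\bar b_0,\dots,\bar b_n$, the formula $\varphi^\partial(\bar x,\bar b_j,\bar b_{j+1})$ holds iff $l=j+1$. So $\varphi\mapsto\varphi^\partial$ maps the ird-tree into the ict-tree. An ird-pattern with one row is the order property.

3) If $T$ is independent, then some $\varphi(x,\bar y)$ with a single variable $x$ has the independence property [Sh90, II.4.11]. Repeating it gives an infinite branch.

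4) One direction is Ramsey's theorem and compactness. For the other, shifting each row separately is an elementary map. ∎

The next observation is used only in §4.

**1.3 Observation.** Let $\mathcal T,\mathcal T'$ be trees of finite sequences, with $\mathcal T'$ well founded. Attach a finite set $\Delta(\varphi)$ to each possible term $\varphi$. Call $\bar\psi\in\mathcal T'$ an *image* of $\bar\varphi$ if it arises by deleting at most one term and replacing each remaining term $\varphi$ by a member of $\Delta(\varphi)$. If every member of $\mathcal T$ has an image, then $\mathrm{rk}(\mathcal T)\le\mathrm{rk}(\mathcal T')+1$.

*Proof.* Let the value of an image be its rank in $\mathcal T'$, increased by $1$ if nothing was deleted. Let $h(\bar\varphi)$ be the largest value of the finitely many images of $\bar\varphi$.

Consider an image of $\bar\varphi^\frown\langle\varphi\rangle$. If the last term was deleted, it is an image of $\bar\varphi$ without deletion. Otherwise, removing its last term gives an image of $\bar\varphi$. In both cases the value increases. So $h$ strictly decreases along $\mathcal T$, and $h(\langle\rangle)=\mathrm{rk}(\mathcal T')+1$. ∎

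## §2 Lowering the rank of an ideal

In §§2–3 we assume that $T$ is dependent and fix a family $\langle\bar a_t:t\in X\rangle$ of $m$-tuples. For a formula or type $\vartheta(\bar x)$ with parameters, $[\vartheta]$ is the set of $t\in X$ such that $\bar a_t$ satisfies $\vartheta$.

**2.1 Definition.** Let $\mathcal J$ be an ideal on $X$. Its members are *null* and other subsets of $X$ are *positive*.

1) $\mathcal T_\iota(\mathcal J)$ and $\mathrm{rk}_\iota(\mathcal J)$ are defined as in 1.1, requiring each cell $\vartheta$ to have $[\vartheta]$ positive.

2) A global type $\mathfrak p$ is *$(\mathcal J,\nu)$-large* if $[\mathfrak p{\restriction}B]$ is positive whenever $|B|\le\nu$.

3) A global type $\mathfrak q$ *lives on* $Z\subseteq X$ if $Z\cap[\vartheta]$ is positive for all $\vartheta\in\mathfrak q$.

Some global type lives on each positive set $Z$: take the average along an ultrafilter on $Z$ disjoint from $\mathcal J$.

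**2.2 Fact** (see [Si15, Ch. 2]). For dependent $T$:

- (a) for each $\psi(\bar x,\bar y)$, there is a finite bound on the size of a Boolean independent family of instances of $\psi$;
- (b) at most $2^{|M|+|T|}$ global $m$-types are finitely satisfiable in a given small model $M$;
- (c) along an indiscernible sequence of limit length, every formula with parameters has an eventual truth value.

**2.3 Observation.**

1) If $Q$ is a set of global $m$-types and $|Q|+|T|\le\theta$, then its closure $\overline Q$ in the type space has size at most $2^\theta$.

2) For every positive $Z$ and every $\psi(\bar x,\bar y)$ there is a finite family $\mathcal Z$ of positive subsets of $Z$ with the following property. For each $\bar d$ there is $Z'\in\mathcal Z$ such that $Z'\cap[\psi(\bar x,\bar d)]$ or $Z'\setminus[\psi(\bar x,\bar d)]$ is null.

*Proof.* 1) Realize the members of $Q$ in a model $M'$ of size $\theta$ inside a larger monster model. Each member of $\overline Q$ is finitely satisfiable in $M'$, so it extends to a type over the larger monster with the same property. Apply 2.2(b).

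2) By 2.2(a), there is a longest finite list of instances of $\psi$ whose complete Boolean combinations all meet $Z$ in positive sets. Let $\mathcal Z$ consist of these sets. ∎

**2.4 Main Claim.** *Assume $\theta\ge|T|$, $\lambda=\lambda^\theta$ is infinite, and $\mathcal J$ is a $\lambda^+$-complete ideal on $X$. Then at least one of the following holds.*

- *(A) There is a $(\mathcal J,\lambda)$-large global type.*
- *(B) There are a $\theta^+$-complete ideal $\mathcal J'\supseteq\mathcal J$ and a formula $\psi(\bar x,\bar y)$ with the following property. For every $n$ and every finite family $\mathcal S$ of $\mathcal J'$-positive sets, there are $\bar e_0,\dots,\bar e_{n-1}$ such that*
$$S\cap\Big[\bigwedge_{j<n}\psi(\bar x,\bar e_j)^{{\rm if}(j<l)}\Big]\notin\mathcal J\qquad(S\in\mathcal S,\ l<n).$$

*Proof.* Let $\chi$ be large. Choose $\mathfrak B\prec(H(\chi),\in)$ of size $\lambda$, closed under $\theta$-sequences, including $\lambda+1$, and containing $T$, $\mathfrak C$, $\mathcal J$ and the given family. Every member of $\mathfrak B$ of size at most $\lambda$ is then a subset of $\mathfrak B$. By completeness, choose $t^*\in X\setminus\bigcup(\mathcal J\cap\mathfrak B)$. Thus

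$(*)_1$ if $Z\in\mathfrak B$ and $t^*\in Z\subseteq X$, then $Z$ is positive.

Let $M=\mathfrak C\cap\mathfrak B$ and $p=\mathrm{tp}(\bar a_{t^*}/M)$.

**Case 1.** There is a set $Q\subseteq\mathfrak B$ of at most $\theta$ global types such that each formula of $p$ belongs to some member of $Q$.

By compactness, some $\mathfrak p\in\overline Q$ extends $p$. We have $Q\in\mathfrak B$, and $|\overline Q|\le2^\theta\le\lambda$ by 2.3(1). Hence $\mathfrak p\in\mathfrak B$.

Suppose $\mathfrak p$ is not $(\mathcal J,\lambda)$-large. By elementarity there is $B\in\mathfrak B$ of size at most $\lambda$ with $[\mathfrak p{\restriction}B]$ null. Then $B\subseteq M$, so $t^*\in[\mathfrak p{\restriction}B]\in\mathfrak B$. This contradicts $(*)_1$, so (A) holds.

**Case 2.** Otherwise.

By induction on $\varepsilon<\theta^+$ we choose $\psi_\varepsilon(\bar x,\bar d_\varepsilon)\in p$ as follows. Put
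$$Z_\varepsilon=X\cap\bigcap_{\zeta<\varepsilon}[\psi_\zeta(\bar x,\bar d_\zeta)].$$
This set belongs to $\mathfrak B$ and contains $t^*$, so it is positive. For every formula $\psi(\bar x,\bar y)$ choose $\mathcal Z_{\varepsilon,\psi}\in\mathfrak B$ as in 2.3(2) for $Z_\varepsilon$. For each $Z\in\mathcal Z_{\varepsilon,\psi}$ choose a type $\mathfrak q_Z\in\mathfrak B$ living on $Z$. At most $\theta$ types have been chosen so far. As Case 1 fails, we can choose $\psi_\varepsilon(\bar x,\bar d_\varepsilon)\in p$ belonging to none of them.

Since $|T|\le\theta$, there is $\psi$ such that $W=\{\varepsilon:\psi_\varepsilon=\psi\}$ is unbounded in $\theta^+$.

$(*)_2$ If $\zeta\le\varepsilon\in W$, then $Z\cap[\psi(\bar x,\bar d_\varepsilon)]$ is null for some $Z\in\mathcal Z_{\zeta,\psi}$.

[Why? Take the $Z$ given by 2.3(2) for $\bar d_\varepsilon$. As $\neg\psi(\bar x,\bar d_\varepsilon)\in\mathfrak q_Z$, the set $Z\setminus[\psi(\bar x,\bar d_\varepsilon)]$ is positive.]

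Let $\mathcal V$ be an ultrafilter on $W$ containing its end segments. Each $\mathcal Z_{\zeta,\psi}$ is finite, so by $(*)_2$ there is $S_\zeta\in\mathcal Z_{\zeta,\psi}$ with
$$W_\zeta:=\{\varepsilon\in W:S_\zeta\cap[\psi(\bar x,\bar d_\varepsilon)]\in\mathcal J\}\in\mathcal V .$$
Define
$$\mathcal J'=\{S\subseteq X:\ S\cap S_\zeta\in\mathcal J\text{ for all large enough }\zeta<\theta^+\}.$$
This is a $\theta^+$-complete ideal extending $\mathcal J$. It is proper because each $S_\zeta$ is positive.

Given $n$ and $\mathcal S$, make the following choices by induction on $l<n$.

- For each $S\in\mathcal S$, choose $\zeta(S,l)$ above all $\varepsilon_j$ with $j<l$, such that $S\cap S_{\zeta(S,l)}\notin\mathcal J$. This is possible as $S\notin\mathcal J'$.
- Then choose $\varepsilon_l\in W$ lying in $W_{\zeta(S,l')}$ for all $S\in\mathcal S$ and $l'\le l$. This is possible as $\mathcal V$ is a filter.

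Let $\bar e_j=\bar d_{\varepsilon_j}$. For $j<l$ we have $S_{\zeta(S,l)}\subseteq Z_{\zeta(S,l)}\subseteq[\psi(\bar x,\bar e_j)]$. For $j\ge l$ the set $S_{\zeta(S,l)}\cap[\psi(\bar x,\bar e_j)]$ is in $\mathcal J$. So the set displayed in (B) contains $S\cap S_{\zeta(S,l)}$ up to a member of $\mathcal J$, and (B) holds. ∎

**2.5 Conclusion.** In case (B), if $\mathrm{rk}_\iota(\mathcal J)<\infty$ then $\mathrm{rk}_\iota(\mathcal J')<\mathrm{rk}_\iota(\mathcal J)$.

*Proof.* Let $\bar\varphi\in\mathcal T_\iota(\mathcal J')$. Apply (B) to the cells of a witnessing array, and add the new row. For ird this gives $\langle\psi\rangle^\frown\bar\varphi\in\mathcal T_{\rm ird}(\mathcal J)$. For ict, take a new row that is one term longer and argue as in 1.2(2). This gives $\langle\psi^\partial\rangle^\frown\bar\varphi\in\mathcal T_{\rm ict}(\mathcal J)$. So $\mathcal T_\iota(\mathcal J')$ embeds above a successor of the root of $\mathcal T_\iota(\mathcal J)$. ∎

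## §3 Existence of indiscernibles

**3.1 Claim.** *Assume $X=\lambda^+$, $\nu\le\lambda$ is infinite, $|A|\le\nu$, and $\mathcal J$ contains the bounded sets. If there is a $(\mathcal J,\nu)$-large global type $\mathfrak p$, then some subsequence of length $\nu^+$ is indiscernible over $A$.*

*Proof.* Choose $\bar b_n$ for $n<\omega$, realizing $\mathfrak p$ over $A$, all the $\bar a_t$, and $\bar b_0,\dots,\bar b_{n-1}$. By largeness, choose increasing $t_\varepsilon$ for $\varepsilon<\nu^+$ such that $\bar c_\varepsilon:=\bar a_{t_\varepsilon}$ realizes $\mathfrak p$ over $A$, all the $\bar b_n$, and the earlier $\bar c_\zeta$.

Let $\varepsilon_1<\dots<\varepsilon_k$ and $1\le j\le k$. Both $\bar c_{\varepsilon_j}$ and $\bar b_{k-j}$ realize $\mathfrak p$ over $A\,\bar c_{\varepsilon_1}\dots\bar c_{\varepsilon_{j-1}}\bar b_{k-j-1}\dots\bar b_0$. Replacing the terms one at a time, from the right, gives
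$$\bar c_{\varepsilon_1}\dots\bar c_{\varepsilon_k}\equiv_A\bar b_{k-1}\dots\bar b_0 .$$
The right side depends only on $k$. ∎

**3.2 Claim.** *Let $\mathcal J$ be $\nu^+$-complete. There is a $(\mathcal J,\nu)$-large global type in each of these cases:*

- *(a) $\mathrm{rk}_{\rm ict}(\mathcal J)=0$ and $\nu\ge2^{|T|}$;*
- *(b) $\mathrm{rk}_{\rm ird}(\mathcal J)=0$ and $\nu=\nu^{|T|}$ is infinite.*

*Proof.* For (b), apply 2.4 with $\theta=|T|$ and $\lambda=\nu$. Alternative (B) is excluded by 2.5. For (a), we first show:

$(*)$ for each $\varphi$, there are only finitely many sets $[\varphi(\bar x,\bar b)]$ modulo $\mathcal J$.

[Why? Suppose not. Starting with $Z_0=X$, split $Z_n$ into two positive parts by some $\varphi(\bar x,\bar b_n)$. Let $Z_{n+1}$ be a part on which infinitely many inequivalent instances remain, and let $\mathfrak q_n$ live on the other part. Pass to a subsequence and possibly negate $\varphi$. We may then assume that $\varphi(\bar x,\bar b_j)\in\mathfrak q_n$ for $j<n$ and that $\varphi(\bar x,\bar b_n)\notin\mathfrak q_n$.

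By Ramsey's theorem we may also assume that $\varphi(\bar x,\bar b_j)\in\mathfrak q_n$ holds either for all $j>n$ or for none. In the first case $\langle\neg\varphi\rangle\in\mathcal T_{\rm ict}(\mathcal J)$. In the second, $\langle\varphi^\partial\rangle\in\mathcal T_{\rm ict}(\mathcal J)$. Both contradict rank $0$.]

So there is a set $C$ of size at most $|T|$ such that every formula with parameters is equivalent modulo $\mathcal J$ to one over $C$. There are at most $2^{|T|}\le\nu$ types over $C$, so one of them defines a positive set $Z$. The formulas which hold on $Z$ up to a null set form a global type. By $\nu^+$-completeness, it is $(\mathcal J,\nu)$-large. ∎

**Proof of Theorem 0.1.** Let $\iota$ be ict in case (a) and ird in case (b). We prove by induction on $\beta$:

$\boxplus_\beta$ every $\beth^*_\beta(\nu)^+$-complete ideal $\mathcal J$ with $\mathrm{rk}_\iota(\mathcal J)\le\beta$ has a $(\mathcal J,\nu)$-large global type.

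For $\beta=0$ this is 3.2. For $\beta>0$ put $\theta=\sup_{\gamma<\beta}\beth^*_\gamma(\nu)$, so that $2^\theta=\beth^*_\beta(\nu)$. Apply 2.4 with $\lambda=2^\theta$. In case (A) we are done. In case (B), the ideal $\mathcal J'$ is $\theta^+$-complete, and by 2.5 it has some rank $\gamma<\beta$. By $\boxplus_\gamma$ there is a $(\mathcal J',\nu)$-large type. It is also $(\mathcal J,\nu)$-large, since $\mathcal J\subseteq\mathcal J'$.

Now let $X=\beth^*_\alpha(\nu)^+$ index the given sequence, and let $\mathcal J$ be the ideal of bounded sets. All $\bar a_t$ realize $\pi$, so $\mathcal T_\iota(\mathcal J)\subseteq\mathcal T_\iota(\pi)$. Apply $\boxplus_\alpha$ and 3.1. ∎

## §4 The bounds are attained

**4.1 Convention.** Structures in this section are relational, and their formulas use only their own relation symbols. Equality is among these symbols in all cases but one, which is pointed out in the proof of 0.2. We write $\mathcal T_\iota(N)$ and $\mathrm{rk}_\iota(N)$ for the tree and rank in one variable, defined with these formulas. For an infinite cardinal $\kappa$, a set $Y\subseteq N$ is *$\kappa$-bad* if it contains no indiscernible sequence of $\kappa$ distinct elements.

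**4.2 Claim.** *Let $Y\subseteq N$ be $\kappa$-bad. There is an infinite structure $S(N)$ with equality such that:*

- *(a) its theory depends only on $\mathrm{Th}(N)$ and has the same cardinality;*
- *(b) $\mathrm{rk}_\iota(S(N))\le\mathrm{rk}_\iota(N)+1$;*
- *(c) it has a $\kappa$-bad subset of size $2^{|Y|}$.*

*Proof.* Choose a dense linear order $\Lambda$ without endpoints and a map $c:\Lambda\to N$ with all fibres dense. Arrange that $c$ maps some well-ordered $W\subseteq\Lambda$ bijectively onto $Y$. (Start with a well-ordered copy of $Y$ and, $\omega$ times, insert points of all colours in each cut.)

The universe of $S(N)$ is the set $V$ of functions $\Lambda\to2$ with well-ordered support. For $x\ne y$, let $\delta(x,y)$ be the first place where they differ, and let $\ell(x,y)=c(\delta(x,y))$ be their *label*. Put $\delta(x,x)=\infty$. Then

$\odot$ for three distinct points, two of the three values of $\delta$ are equal and the third is larger.

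The relations of $S(N)$ are:

- equality;
- $C(x,y,z)$, meaning $\delta(x,y)<\delta(x,z)$;
- for each formula $\psi(z_1,\dots,z_r)$ of $N$, the relation $\psi^\ell(x_1,y_1,\dots,x_r,y_r)$, meaning that $x_i\ne y_i$ for all $i$ and $N\models\psi(\ell(x_1,y_1),\dots,\ell(x_r,y_r))$.

**Clause (a).** We eliminate quantifiers by a procedure depending only on $\mathrm{Th}(N)$. Consider $\exists x\,\vartheta(x,\bar y)$ with $\vartheta$ quantifier free and $\bar y$ nonempty. We may fix the quantifier-free $\{=,C\}$-type $q$ of $x\bar y$ and assume that all the entries are distinct. Then $\vartheta$ amounts to one formula of $N$ applied to labels.

Say $\gamma=\delta(x,y_0)$ is largest among the $\delta(x,y_j)$. By $\odot$, for $j>0$,
$$\delta(y_0,y_j)\ne\gamma,\qquad\delta(x,y_j)=\min\{\gamma,\delta(y_0,y_j)\}.\tag{1}$$
So $q$ is determined by its restriction to $\bar y$ and by the open interval, among those cut out by the $\delta(y_0,y_j)$, which contains $\gamma$. Every $\gamma$ in this interval occurs: change $y_0$ at $\gamma$. Each $\ell(x,y_j)$ is either $c(\gamma)$ or $\ell(y_0,y_j)$, as dictated by $q$. By density, $c(\gamma)$ can be any element of $N$. Thus $\exists x$ becomes a quantifier over $N$, and is absorbed into a relation $\psi^\ell$.

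**Clause (b).** Let $\langle\varphi_i:i<k\rangle\in\mathcal T_\iota(S(N))$, with the $\varphi_i$ quantifier free. We find an image in $\mathcal T_\iota(N)$ in the sense of 1.3. For $k\le1$ the empty sequence will do, so let $k\ge2$.

Take $a$ and rows $\langle\bar b_{i,t}:t\in\mathbb Z\rangle$ as in 1.2(4), mutually indiscernible in an elementary extension of $(V,\Lambda,N,<,\delta,c)$. A *strand* of row $i$ is the sequence $\langle b^r_{i,t}:t\in\mathbb Z\rangle$ for a fixed coordinate $r$.

$(*)_1$ If $b'$ occurs in a row other than $i$, then $b'\ne a$, and $\delta(a,b')\le\delta(a,b)$ for some $b$ in row $i$.

[Why? Otherwise $\delta(b',b)=\delta(a,b)$ for all $b$ in row $i$, so $a$ and $b'$ have the same type over that row. But $\varphi_i(a,\bar b_{i,t})$ depends on $t$, while $\varphi_i(b',\bar b_{i,t})$ does not.]

$(*)_2$ If $b,e$ lie in one strand and $b',e'$ lie in a different row, then we cannot have
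$$\delta(a,e)\le\delta(a,e')<\min\{\delta(a,b),\delta(a,b')\}.$$

[Why? We would get $\delta(b',e)=\delta(a,e)\le\delta(a,e')=\delta(b',e')<\delta(b',b)$. Then $C(b',e',b)$ holds and $C(b',e',e)$ fails, contrary to mutual indiscernibility.]

By $(*)_1$, the sets $D_i=\{\delta(a,b):b\text{ in row }i\}$ are mutually cofinal and omit $\infty$. If they had no maximum, some strand of row $0$ would give a cofinal subset of $D_0$. Together with row $1$, it would contradict $(*)_2$. So they have a common maximum $\gamma$.

Call a row *exceptional* if, in one of its strands, $\delta(a,\cdot)=\gamma$ holds for some terms but not for all. By $(*)_2$ at most one row is exceptional. Delete it.

In a remaining row $i$, the set $u$ of coordinates $r$ with $\delta(a,b^r_{i,t})=\gamma$ is nonempty and independent of $t$. Fix $r_0\in u$. By (1), the quantifier-free $\{=,C\}$-type of $a\bar b_{i,t}$ is independent of $t$. Also $\ell(a,b^r_{i,t})$ equals $c(\gamma)$ for $r\in u$, and equals $\ell(b^{r_0}_{i,t},b^r_{i,t})$ for $r\notin u$. Let $\bar d_{i,t}$ list the labels of pairs of distinct entries of $\bar b_{i,t}$. Then
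$$\varphi_i(a,\bar b_{i,t})\iff\varphi_i^*(c(\gamma),\bar d_{i,t})\qquad(t\in\mathbb Z),$$
where $\varphi_i^*$ is a formula of $N$ from a finite set depending only on $\varphi_i$. The new rows are mutually indiscernible. By 1.2(4), the $\varphi_i^*$ form a member of $\mathcal T_\iota(N)$. Now apply 1.3.

**Clause (c).** Take the functions supported in $W$. Suppose $\langle x_\varepsilon:\varepsilon<\kappa\rangle$ is an indiscernible sequence of distinct such functions. Compare $\delta(x_\varepsilon,x_\zeta)$ with $\delta(x_\zeta,x_\xi)$ for $\varepsilon<\zeta<\xi$. Constant equality would make the three values for $x_1,x_2,x_3$ equal, contrary to $\odot$. Constant decrease is impossible, since $W$ is well ordered.

So the first value is always the smaller. Hence, for $\varepsilon<\zeta$, the value $\delta(x_\varepsilon,x_\zeta)$ depends only on $\varepsilon$ and strictly increases with it. The labels $\ell(x_\varepsilon,x_{\varepsilon+1})$ are therefore distinct members of $Y$. The relations $\psi^\ell$ show that they form an indiscernible sequence in $N$, a contradiction. ∎

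**4.3 Claim.** *Let $\xi$ be a limit ordinal. For $i<\xi$, let $N_i$ be an infinite structure with equality and let $Y_i\subseteq N_i$ be $\kappa$-bad. There is a structure $P$ with equality on $\prod_{i<\xi}N_i$ such that:*

- *(a) its theory depends only on the theories $\mathrm{Th}(N_i)$, and its cardinality is the sum of theirs;*
- *(b) if $\alpha$ is a limit ordinal and $\mathrm{rk}_\iota(N_i)<\alpha$ for all $i$, then $\mathrm{rk}_\iota(P)\le\alpha$;*
- *(c) $\prod_{i<\xi}Y_i$ is $\kappa$-bad;*
- *(d) if all the $N_i$ are pure sets, then $P$ is stable.*

*Proof.* For $i\le\xi$ let $xE_iy$ mean $x{\restriction}i=y{\restriction}i$. For each formula $\psi$ of $N_i$, let $\psi^{[i]}(x_1,\dots,x_r)$ mean that the arguments are $E_i$-equivalent and $N_i\models\psi(x_1(i),\dots,x_r(i))$. These are the relations of *level $i$*, and they include $E_i$ and $E_{i+1}$. Equality is the only relation of level $\xi$.

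**Clauses (a), (d).** We eliminate quantifiers. A quantifier-free formula $\vartheta(x,\bar y)$ mentions finitely many levels. Merge each maximal interval of unmentioned factors into one factor, regarded as a pure infinite set. So we may assume that there are finitely many factors.

Fix which $E_i$ hold among $x,\bar y$, assuming that $\bar y$ is nonempty and $x$ differs from its entries. Let $i$ be largest such that $xE_iy_j$ for some $j$.

- At levels below $i$, we can replace $x$ by $y_j$.
- At levels above $i$, relations involving both $x$ and some $y$ are false. Those involving only $x$ constrain separate coordinates of $x$, so their satisfiability is decided by the theories of the factors.
- At level $i$, there remains a condition $\psi$ on $x(i)$ and the $i$-th coordinates of the $y$'s in the $E_i$-class of $y_j$. It is eliminated by $(\exists z\,\psi)^{[i]}$. For a merged factor this is a Boolean combination of the $E$'s.

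This proves (a). Under (d), every formula is a Boolean combination of equivalence relations, so $P$ is stable.

**Clause (b).** Let $\langle\varphi_j:j<k\rangle\in\mathcal T_\iota(P)$, with $k\ge2$ and the $\varphi_j$ quantifier free. Take $a$ and rows as in 1.2(4). Call row $j$ *active at $i$* if some atomic subformula of $\varphi_j$ of level $i$ has a truth value at $(a,\bar b_{j,t})$ which depends on $t$.

Each row is active at some level. A row active at $i$ contains an element $b$ with $bE_ia$. Then no other row is active below $i$, since at those levels $a$ can be replaced by $b$. If $i=\xi$, no other row is active at all. Hence there is a single $i<\xi$ such that every row is active at $i$ and nowhere else. In particular, $i$ is one of the finitely many levels mentioned in $\varphi_0$.

Whether a given coordinate of $\bar b_{j,t}$ lies in $a/E_i$ does not depend on $t$, since another row meets this class. The quotient of $a/E_i$ by $E_{i+1}$ is a model of $\mathrm{Th}(N_i)$. Project $a$ and those coordinates to this model, and replace the atomic subformulas of constant truth value by their values. We obtain mutually indiscernible rows and formulas $\varphi_j^*$ of $N_i$ with the same truth values as before. There are finitely many possibilities for $\varphi^*_j$, given $\varphi_j$ and $i$.

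Apply 1.3 to the tree above $\langle\varphi_0\rangle$, with $\mathcal T'$ the union of the finitely many relevant trees $\mathcal T_\iota(N_i)$. It shows that $\langle\varphi_0\rangle$ has rank below $\alpha$. So $\mathrm{rk}_\iota(P)\le\alpha$.

**Clause (c).** In an indiscernible sequence of distinct elements, all pairs first differ at the same $i$. Their $i$-th coordinates then form an indiscernible sequence of distinct elements of $Y_i$. ∎

**Proof of Theorem 0.2.** We start with a structure $N_0$ of rank $0$ and size $\nu$ which is itself $\mu^+$-bad.

For ict, let $\nu=\mu+2^\tau$. Let $N_0={}^\tau2\times\mu$ with the predicates $P_i=\{(\eta,\zeta):\eta(i)=1\}$ for $i<\tau$, and *without equality*. Every formula is equivalent to a Boolean combination of these predicates. So it has finitely many instances up to equivalence, and the rank is $0$. An indiscernible sequence has constant first coordinate, so $N_0$ is $\mu^+$-bad.

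For ird, let $\nu=\mu^\tau$. Let $N_0$ be the product from 4.3 of $\tau$ pure sets of size $\mu$. It is stable and $\mu^+$-bad.

In both cases put $N_{\beta+1}=S(N_\beta)$, and for limit $\beta$ let $N_\beta$ be the product of the $N_\gamma$ with $0<\gamma<\beta$. By induction on $\beta<\tau^+$, the theory of $N_\beta$ has cardinality $\tau$ and does not depend on $\mu$. Also $\mathrm{rk}_\iota(N_\beta)\le\beta$, and $N_\beta$ has a $\mu^+$-bad subset of size $\beth^*_\beta(\nu)$. For the size at limit stages, use
$$\prod_{0<\gamma<\beta}\beth_\gamma^*(\nu)\ \ge\ \prod_{\gamma<\beta}2^{\beth^*_\gamma(\nu)}=2^{\beth_\beta(\nu)}=\beth^*_\beta(\nu).$$

The theory of $N_\alpha$ is as required. It is dependent by 1.2, so its rank cannot be below $\alpha$ by Theorem 0.1. For the last assertion, start from $N_0={}^\tau2$ with the same predicates. This has the same theory as before and is $\aleph_0$-bad. ∎

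## §5 Fields

Fix an infinite $\mu$. In 5.1–5.3, $T$ is a dependent expansion of a field with a non-discrete Hausdorff field topology having a uniformly definable basis.

**5.1 Definition.** A set $Y\subseteq\mathfrak C^m$ is *separated* if, for every $Y'\subseteq Y$ of size $\mu^+$, there are two disjoint definable open sets, each containing $\mu^+$ members of $Y'$. Parameters are allowed.

By 2.2(c), a separated set of size $\lambda$ witnesses $\lambda\not\to(\mu^+)_{T,m}$.

**5.2 Claim.** *There is a separated subset of $\mathfrak C$ of size $2^\mu$. If $\mathfrak C^m$ has a separated subset of size $\lambda$, then $\mathfrak C^{m+1}$ has one of size $2^\lambda$. Hence $\beth_m(\mu)\not\to(\mu^+)_{T,m}$.*

*Proof.* Let $\langle\bar y_\alpha:\alpha<\lambda\rangle$ list the given set without repetition. For the first assertion take $m=0$, $\lambda=\mu$ and empty tuples. Let $M\prec\mathfrak C$ be a small model containing the $\bar y_\alpha$ and parameters for all the open sets needed in 5.1.

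Let $\mathfrak m$ be the intersection of the $M$-definable neighbourhoods of $0$. It contains some $\epsilon\ne0$. By continuity, $f(\bar c+\mathfrak m^n)\subseteq f(\bar c)+\mathfrak m$ whenever $f$ is a rational function over $M$ defined at $\bar c\in M^n$.

There are $\epsilon_\alpha\ne0$ for $\alpha<\lambda$ and $\bar x_\eta\in\mathfrak C^{m+1}$ for $\eta\in{}^\lambda2$ such that

$(*)$ if $\eta,\rho$ first differ at $\alpha$, then $\ (\bar x_\eta-\bar x_\rho)/\epsilon_\alpha\in(\eta(\alpha)-\rho(\alpha))\,(1,\bar y_\alpha)+\mathfrak m^{m+1}$.

[Why? By compactness it suffices to treat finitely many $\eta$, with first differences among $\alpha_0<\dots<\alpha_{r-1}$. Take $\epsilon_{\alpha_i}=\epsilon^i$ and $\bar x_\eta=\sum_{i<r}\eta(\alpha_i)\epsilon_{\alpha_i}(1,\bar y_{\alpha_i})$.]

The $\bar x_\eta$ are distinct. Let $H\subseteq{}^\lambda2$ have size $\mu^+$. Call $s\in{}^{<\lambda}2$ *big* if $\mu^+$ members of $H$ extend it.

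**Case 1.** Both $s^\frown0$ and $s^\frown1$ are big for some $s$, say of length $\alpha$.

Fix $\rho$ extending $s^\frown0$. By $(*)$, the map $\bar x\mapsto(x_0-x_{\rho,0})/\epsilon_\alpha$ sends $\bar x_\eta$ into $i+\mathfrak m$ when $\eta$ extends $s^\frown i$. (For $i=0$, compare both $\eta$ and $\rho$ with an extension of $s^\frown1$.) Pull back disjoint $M$-definable open neighbourhoods of $0$ and $1$.

**Case 2.** Otherwise.

The big nodes form a chain. Let $\rho\in{}^\lambda2$ extend all of them. For each $\alpha$, at most $\mu$ members of $H$ first differ from $\rho$ at $\alpha$. So the set $W$ of these first differences has size $\mu^+$. This is impossible when $m=0$ and $\lambda=\mu$.

For $m>0$, take disjoint $M$-definable open sets $U_0,U_1$, each containing $\bar y_\alpha$ for $\mu^+$ many $\alpha\in W$. The map
$$\bar x\mapsto\Big\langle\frac{x_i-x_{\rho,i}}{x_0-x_{\rho,0}}:1\le i\le m\Big\rangle$$
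is continuous on the open set $x_0\ne x_{\rho,0}$. It sends $\bar x_\eta$ into $\bar y_\alpha+\mathfrak m^m$ when $\eta$ first differs from $\rho$ at $\alpha$. The preimages of $U_0$ and $U_1$ are as required. ∎

**5.3 Claim.** *For $T=\mathrm{Th}(\mathbb Q_p)$ we also have $\beth_m(2^{\aleph_0})\not\to(\mu^+)_{T,m}$.*

*Proof.* By 5.2, it suffices to find a separated subset of $\mathfrak C$ of size $2^{2^{\aleph_0}}$. Repeat the construction with $m=0$ and $\lambda=2^{\aleph_0}$. Choose distinct $r_\alpha\in\widehat{\mathbb Z}$, and add the demands $v(\epsilon_\alpha)\equiv r_\alpha\pmod n$ for all $n\ge1$. Finitely many of these can be met by multiplying each $\epsilon^i$ by a suitable power of $p$.

Only Case 2 changes. Discard from $\{r_\alpha:\alpha\in W\}$ every residue class, to any modulus, which contains at most $\mu$ of its points. This removes at most $\mu$ points, so two distinct points remain. Hence for some $n$ there are two classes modulo $n$, each containing $\mu^+$ of the $r_\alpha$ with $\alpha\in W$. Since $v(x_\eta-x_\rho)=v(\epsilon_\alpha)$, the two corresponding congruences on $v(x-x_\rho)$ define the required open sets. ∎

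For o-minimal theories the term $2^{|T|}$ can be removed from the upper bound.

**5.4 Claim.** *If $T$ is o-minimal and $\mu\ge|T|$, then $\beth_m(\mu)^+\to(\mu^+)_{T,m}$, also over $\mu$ parameters.*

*Proof.* Say that an ideal *decides* a set if it contains that set or its complement. We first show:

$(*)$ Let $\theta$ be infinite, let $\mathcal J$ be $(2^\theta)^+$-complete, and let $\mathcal C\subseteq\mathcal P(X)$ be a chain under inclusion modulo $\mathcal J$. Then some $\theta^+$-complete $\mathcal J'\supseteq\mathcal J$ decides every member of $\mathcal C$.

[Why? Suppose $\mathcal C$ has a strictly increasing sequence $\langle C_\zeta:\zeta<\theta^+\rangle$. Define $\mathcal J'$ as in 2.4 from the sets $S_\zeta=C_{\zeta+1}\setminus C_\zeta$. This works because each member of $\mathcal C$ lies below some $C_\zeta$ or above all of them.

Otherwise take $\mathfrak B\ni\mathcal C$ and $t^*$ as in 2.4, with $\lambda=2^\theta$. The chain $\{C\in\mathcal C\cap\mathfrak B:t^*\notin C\}$ has a cofinal subset $L$ of size at most $\theta$, and $L\in\mathfrak B$. For $C\in\mathcal C$, put $C^*=X\setminus C$ if $C$ is contained modulo $\mathcal J$ in a member of $L$, and $C^*=C$ otherwise. Then $t^*\in C^*$ whenever $C\in\mathfrak B$. By elementarity, any $\theta$ of the sets $C^*$ have positive intersection. So their complements, together with $\mathcal J$, generate a proper $\theta^+$-complete ideal.]

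Let $\mathcal J_0$ be the bounded ideal on $X=\beth_m(\mu)^+$. We choose increasing ideals $\mathcal J_i$ for $i\le m$, such that $\mathcal J_i$ is $\beth_{m-i}(\mu)^+$-complete and decides all formulas with parameters in $x_0,\dots,x_{i-1}$.

Given $\mathcal J_i$, consider the sets $[x_i<f(x_0,\dots,x_{i-1})]$ and $[x_i\le f(x_0,\dots,x_{i-1})]$ for definable total functions $f$. They form a chain modulo $\mathcal J_i$, because $\mathcal J_i$ decides all comparisons between such functions. Apply $(*)$ to get $\mathcal J_{i+1}$. By cell decomposition, it decides all formulas in $x_0,\dots,x_i$.

Finally, $\{\vartheta:[\neg\vartheta]\in\mathcal J_m\}$ is a $(\mathcal J_m,\mu)$-large global type. Apply 3.1. ∎

**Proof of Theorem 0.3.** By subadditivity of dp-rank [KOU13], a dp-minimal theory has $\mathrm{rk}^m_{\rm ict}(T)\le m$. The field $\mathbb Q_p$ is dp-minimal [DGL11]. So the upper bounds follow from 0.1(a) and 5.4.

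By [Jo18], a dp-minimal expansion of an infinite field which is not strongly minimal has a non-discrete Hausdorff field topology with a uniformly definable basis. In parts (2) and (3) we use the order and valuation topologies. The lower bounds now follow from 5.2 and 5.3. ∎

## §6 Concluding remarks

**(A) The hypothesis.** Theorem 0.1 fails for dependent theories in general, and for $\omega$-tuples in strongly dependent ones [KS14a, KS14b]. On the other hand, $\mathrm{rk}_{\rm ird}<\infty$ is not necessary for the existence of indiscernibles. The theory of infinitely many generic linear orders has rank $\infty$. But it eliminates quantifiers in a binary language, so the Erdős–Rado theorem applies to it.

**(B) Individual theories.** Our bounds are optimal as functions of the rank, and exact for the fields in 0.3. We have not classified all theories by their thresholds. In particular we leave the following open.

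**6.1 Question.** Let $T$ be dependent, $\mu\ge|T|$, and suppose $\beth_{|T|^+}(\mu)\not\to(\mu^+)_{T,m}$. Must $\lambda\not\to(\mu^+)_{T,m}$ hold whenever there is no strongly inaccessible cardinal in $(\mu,\lambda]$?
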